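\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\underline{\mathbb{F}}_{\mathcal{T},*}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\inert}{\mathrm{in}}
\newcommand{\id}{\mathrm{id}}
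\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Day}{Day}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Orbit}{Orbit}
\DeclareMathOperator*{\colim}{colim}

\title{Parametrized operadic Kan extensions as limits of adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nardin and Shah that operadic left Kan extensions exist for parametrized $\infty$-operads. An end formula writes restriction of algebras as a limit of ordinary parametrized restriction functors, and their left adjoints pass to the limit. The monoidality and distributivity of parametrized Day convolution, previously an input to the proof, follow from it.
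\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about free algebras over parametrized $\infty$-operads. Take a finite group $G$ and a $G$-symmetric monoidal $\infty$-category, such as genuine $G$-spectra with their norms. The free $G$-commutative algebra on an object should be a $G$-colimit of its indexed tensor powers. That formula is easy to guess. The work lies in giving the colimit a coherent algebra structure with the right universal property.

Nardin and Shah \cite{NS} did this for every map of $\cT$-$\infty$-operads, where $\cT$ is an atomic orbital $\infty$-category. They construct a parametrized Day convolution, prove that it is monoidal, extend it to generalized operads so as to apply it to a join, and then pass to monoidal envelopes.

Only the envelopes are needed. The idea is already visible for $\cT=*$. If $K$ and $E$ are symmetric monoidal $\infty$-categories, then
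\[
\Fun^{\otimes}(K,E)\;\simeq\;\lim_{\alpha\colon\langle m\rangle\to\langle n\rangle}\ \prod_{j=1}^{n}\Fun\bigl(K^{\alpha^{-1}(j)},E\bigr),
\]
where the limit runs over the twisted arrows of finite pointed sets. The terms on the right carry no multiplicative structure, so restriction along a map of envelopes has a left adjoint on each of them. These adjoints commute with the transition functors. In the target variable of $\alpha$ this is distributivity, and in the source variable it is the fact that a slice of a slice is a slice. So they induce a left adjoint on the limit. The same argument works for every $\cT$.

\subsection{Summary of results}

Let $\cO^\otimes$ be a small $\cT$-$\infty$-operad and let $\cE^\otimes$ be a distributive $\cO$-monoidal $\cT$-$\infty$-category. We write $\Day(\cC,\cE)$ for the Day convolution, denoted $\widetilde{\Fun}_{\cO,\cT}(\cC,\cE)^\otimes$ in \cite{NS}. The main constructions of \cite{NS} culminate in the following theorem.

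\begin{mainthm}[{\cite[Prop.~4.3.3, Thm.~4.3.4, Def.~4.3.5]{NS}}]\label{thm:A}
Let $p\colon\cC^\otimes\to\cO^\otimes$ be a morphism of small $\cT$-$\infty$-operads.
\begin{enumerate}
\item Restriction $p^*\colon\Alg_{\cO,\cT}(\cE)\to\Alg_{\cO,\cT}(\cC,\cE)$ has a left adjoint $p_!$. For $x\in\cO_V$, the object $(p_!F)(x)$ is the $\cT^{/V}$-colimit of the functor $\Env_{\cO,\cT}(\cC)_{\underline x}\to\cE_{\underline x}$ induced by $F$.
\item If $\cC^\otimes$ is $\cO$-monoidal, then $(p_!F)(x)$ is the $\cT^{/V}$-colimit of $F\colon\cC_{\underline x}\to\cE_{\underline x}$. Moreover, $p_!\dashv p^*$ is obtained by passing to $\cO$-algebras in adjunctions relative to $\cO^\otimes$
\[
\Day(\cC,\cE)\ \underset{\ev_{\cC}}{\overset{L}{\rightleftarrows}}\ \Day(\cC\star_{\cO}\cO,\cE)\ \underset{\delta}{\overset{\ev_{\cO}}{\rightleftarrows}}\ \cE^\otimes .
\]
All four functors preserve inert edges, and the left adjoints preserve all cocartesian edges.
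\end{enumerate}
\end{mainthm}

We prove (1) in \S\ref{sec:kan}. The proof does not use that the base is an operad. This allows us to apply it to the objects that corepresent the simplices of the Day convolution. In \S\ref{sec:day} we obtain in this way part (2), together with the other central theorem of \cite{NS}.

\begin{mainthm}[{\cite[Thm.~3.2.6]{NS}}]\label{thm:B}
Let $\cC^\otimes$ be a small $\cO$-promonoidal $\cT$-$\infty$-category. Then $\Day(\cC,\cE)$ is a distributive $\cO$-monoidal $\cT$-$\infty$-category, and
\[
\Alg_{\cO,\cT}(\cP,\Day(\cC,\cE))\simeq\Alg_{\cO,\cT}(\cP\times_{\cO}\cC,\cE)
\]
naturally in $\cP^\otimes\to\cO^\otimes$. Its parametrized fiber at $x\in\cO_V$ is $\underline{\Fun}_{\cT^{/V}}(\cC_{\underline x},\cE_{\underline x})$, and its norms are given by the colimit formula of Proposition~\ref{prp:cocart}.
\end{mainthm}

From \cite{NS} we take only definitions. Apart from standard $\infty$-category theory, we use two results on parametrized colimits, stated in Recollection~\ref{rec:shah}. Neither involves operads or norms. We do not reprove the results of \cite{NS} on model structures, on Day convolution with a non-distributive target, on (co)limits of algebras, or on presheaves.

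\subsection{Related work}

For $\cT=*$, operadic left Kan extensions are due to Lurie \cite[\S3.1]{HA}. Chu and Haugseng \cite{CH} construct them by means of Day convolution. The shortest earlier proof we know is that of Blans and Linskens \cite{BL}. It treats $\cT=*$, where it assumes fewer colimits than we do. It embeds the target in a monoidal localization of presheaves, and then uses Day convolution and monoidal slices. Our argument needs none of these. Lenz, Linskens and P\"utzst\"uck \cite{LLP} construct free normed algebras under a variant of distributivity. Distributivity itself is due to Nardin \cite{Nar}, and has been developed further by Hilman, Juran and Stewart \cite{HJS}.

Several of our ingredients are known. For ordinary categories, it is a familiar principle that a Kan extension is monoidal when the tensor product respects colimits and certain squares are exact; see Getzler \cite{Get}, Weber \cite{Web}, and Batanin--Kock--Weber \cite{BKW}. The two checks in the proof of Theorem~\ref{thm:kan} are parametrized forms of these conditions. Envelopes for factorization systems, and the pullback property of slices that we use, appear in \cite{BHS}; see also \cite[\S3]{Sha2}. Proposition~\ref{prp:end} is a variant of the end formula for natural transformations \cite{GHN}, \cite[\S6]{Sha}. Our contribution is this variant, its use to solve the coherence problem, and the deduction of Theorem~\ref{thm:B} from Kan extensions.

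Our definition of Day convolution is the one in \cite{NS}, which follows \cite[\S2.2.6]{HA}. The flatness argument of Lemma~\ref{lem:flat} follows \cite[\S10]{Sha2}, and the promonoidal condition goes back to Hinich \cite{Hin}. Exponentiable objects over general algebraic patterns are characterized by Blom, Loubaton and Ruit \cite{BLR}.

\section{Parametrized $\infty$-operads}

In this section we put the definitions of \cite{NS} in the form we need. From now on, categories are $\infty$-categories. They may be large unless called small, and all pullbacks are homotopy pullbacks. We use the same letter for a functor to $\Cat$, its restrictions, and its cocartesian unstraightening.

We write $\Nat(X,Y)$ for the \emph{category} of natural transformations between two functors to $\Cat$. Its space of $n$-simplices is $\Map(X,\Fun([n],Y))$, so the universal properties of colimits and Kan extensions hold for $\Nat$. A map $x\to Ry$ is called a \emph{unit} if it exhibits $y$ as the value at $x$ of a left adjoint to $R$.

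\subsection{First definitions}

Let $\FF_\cT$ be the finite coproduct completion of $\cT$. The objects of $\Fp$ are the maps $[U\to V]$ with $U\in\FF_\cT$ and $V\in\cT$. A morphism $[U\to V]\to[U'\to V']$ consists of a map $V'\to V$, a summand $Z\subset U\times_VV'$, and a map $Z\to U'$ over $V'$. It is \emph{inert} if $Z\to U'$ is invertible. It is \emph{active} if $V'\to V$ and $Z\to U$ are invertible; in \cite{NS} this is called fiberwise active. These are the backward and forward maps of a span category, so they form a factorization system \cite[Prop.~4.9]{HHLN}.

\begin{dfn}
A \emph{preoperad} is a functor $B\to\Fp$ that has cocartesian lifts of inert maps. Those lifts are the \emph{inert} maps of $B$, and the maps lying over active maps are \emph{active}. They again form a factorization system \cite[Prop.~2.1.2.5]{HA}.

A \emph{morphism} of preoperads is a functor over $\Fp$ preserving inert maps. A morphism $P\to B$ has cocartesian lifts of the inert maps of $B$. For preoperads $P$ and $E$ over $B$, let $\Alg_B(P,E)\subset\Fun_B(P,E)$ be the full subcategory of morphisms.
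\end{dfn}

An object of $B$ is \emph{elementary} if it lies over some $[W=W]$. If $b$ lies over $[U\to V]$, put $\Orbit(b)=\Orbit(U)$. Since $\cT$ is atomic, each $W\in\Orbit(b)$ determines a characteristic inert map $\chi_W\colon b\to b_W$ with $b_W$ elementary. A \emph{$\cT$-$\infty$-operad} is a preoperad satisfying two axioms:
\begin{enumerate}
\item[(O1)] The maps $\chi_W$ identify the fiber over $[U\to V]$ with the product of the fibers over the $[W=W]$.
\item[(O2)] For each morphism $\phi$ of $\Fp$, they induce equivalences $\Map^\phi(b',b)\simeq\prod_W\Map^{\chi_W\phi}(b',b_W)$.
\end{enumerate}

\begin{ntn}
Let $I_b\subset B_{b/}$ be the full subcategory of inert maps. We name its objects by their targets. It depends only on the image $[U\to V]$ of $b$, and its full subcategory of elementary objects is
\[
I_b^{\el}\simeq(\cT^{/U})^{\op}=\coprod_{W\in\Orbit(b)}(\cT^{/W})^{\op}.
\]
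A \emph{diagram at $b$} is a functor $X\colon I_b\to\Cat$. It restricts to a $\cT^{/U}$-category $X^{\el}$. We write $\Nat_b$ for natural transformations of diagrams at $b$.

Let $\alpha\colon b\to b'$ be any map and let $x\in I_{b'}$. Factor $b\to x$ as an inert map followed by an active map, $b\to\alpha^{-1}x\to x$. This defines $\alpha^{-1}\colon I_{b'}\to I_b$, and we put $\alpha^*X=X\circ\alpha^{-1}$. For $E\colon B\to\Cat$, the active maps $\alpha^{-1}x\to x$ give a transformation $\alpha^*E\to E$, and hence a functor
\[
\alpha_\otimes\colon\Nat_b(X,E)\to\Nat_{b'}(\alpha^*X,E).
\]
We have $(\beta\alpha)_\otimes\simeq\beta_\otimes\alpha_\otimes$. If $\alpha$ is inert, then $\alpha_\otimes$ is restriction.
\end{ntn}

\subsection{Segal diagrams and distributivity}

A functor $X$ from $B$ or $I_b$ to $\Cat$ is \emph{Segal} if $X(x)\to\prod_{W\in\Orbit(x)}X(x_W)$ is an equivalence for every $x$. A diagram at $b$ is Segal exactly when it is right Kan extended from $I_b^{\el}$. So Segal diagrams at $b$ are the same as $\cT^{/U}$-categories. Moreover, if $E$ is Segal and $X$ is arbitrary, then
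\begin{equation}\label{eq:el}
\Nat_b(X,E)\simeq\Fun_{\cT^{/U}}(X^{\el},E^{\el}).
\end{equation}
Each $\alpha^*$ preserves Segal diagrams, because $\Orbit(\alpha^{-1}x)$ is the disjoint union of the sets $\Orbit(\alpha^{-1}(x_W))$.

An $\cO$-monoidal $\cT$-category is the same as a Segal functor $\cO^\otimes\to\Cat$. Indeed, for a cocartesian fibration over $\cO^\otimes$, axiom (O1) is equivalent to the Segal condition. It implies (O2), since the maps over a given edge of $\cO^\otimes$ are computed in the fiber over its target.

Let $E$ be Segal. A \emph{cone} on a diagram $X$ at $b$ is a map $X^{\rhd}\to E$, where $X^{\rhd}$ is formed levelwise. It is a \emph{colimit cone} if, for every elementary $e\in I_b$, its restriction to $I_e$ is initial among the cones extending the given map $X|I_e\to E$. By \eqref{eq:el}, these are the $\cT^{/U}$-colimit diagrams of \cite{Sha}.

For a map $v\colon X\to Y$ of diagrams at $b$, an object $x\in I_b$ and $y\in Y(x)$, the \emph{comma diagram} $v/y$ at $x$ is
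\[
(i\colon x\to x')\longmapsto X(x')\times_{Y(x')}Y(x')_{/i_!y}.
\]
A map $\theta\colon F\to v^*G$ in $\Nat_b(X,E)$ determines a cone $\theta_y$ on $v/y$ with vertex $G(y)$.

\begin{rec}\label{rec:shah}
Read through \eqref{eq:el}, the two results we need from \cite{Sha} are as follows.
\begin{enumerate}
\item (Cofinality, \cite[Thm.~6.7]{Sha}.) Restriction along a levelwise cofinal map $N\to X$ identifies the cones extending a map $X\to E$ with those extending $N\to E$.
\item (Pointwise Kan extension, \cite[\S10]{Sha}.) Suppose that every map from a comma diagram of $v$ to $E$ extends to a colimit cone. Then $v^*\colon\Nat_b(Y,E)\to\Nat_b(X,E)$ has a left adjoint, and $\theta$ is a unit if and only if every $\theta_y$ is a colimit cone.
\end{enumerate}
In (2) it makes no difference whether $x$ ranges over $I_b$ or $I_b^{\el}$, since colimit cones are detected at elementary objects.
\end{rec}

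\begin{dfn}\label{dfn:dist}
A Segal functor $E\colon B\to\Cat$ is \emph{distributive} if the following hold for every $b$ and every small Segal diagram $X$ at $b$.
\begin{enumerate}
\item Every map $X\to E$ extends to a colimit cone.
\item If $\alpha\colon b\to e$ is active and $e$ is elementary, then $\alpha_\otimes$ carries colimit cones on $X$ to colimit cones on $\alpha^*X$.
\end{enumerate}
This property is stable under pullback along morphisms of preoperads.
\end{dfn}

\begin{rem}
For $B=\cO^\otimes$ this is \cite[Def.~3.2.4]{NS}. Condition (1) is cocompleteness of the parametrized fibers. For (2), let $\alpha$ lie over $f\colon U\to V$. The value of $\alpha^*X$ at $W\to V$ is the limit of $X$ over $(\cT^{/U\times_VW})^{\op}$. So $(\alpha^*X)^{\el}$ is the indexed product $f_*X^{\el}$, and likewise for $E$. Under these identifications, $\alpha_\otimes\lambda$ is the composite
\[
(f_*X^{\el})^{\rhd}\to f_*\bigl((X^{\el})^{\rhd}\bigr)\xrightarrow{f_*\lambda}f_*E^{\el}\to E|I_e^{\el}
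\]
that \cite{NS} requires to be a colimit diagram. The base changes also required there add nothing, since a base change of $\alpha$ to an orbit is again active with elementary target.
\end{rem}

Call a diagram \emph{admissible} if it receives a levelwise cofinal map from a small Segal diagram.

\begin{lem}\label{lem:norm}
Let $E$ be distributive and let $X$ be an admissible diagram at $b$. Then every map $X\to E$ extends to a colimit cone. For any $\alpha\colon b\to b'$, the diagram $\alpha^*X$ is admissible, and $\alpha_\otimes$ preserves colimit cones on $X$.
\end{lem}

\begin{proof}
The functor $\alpha^*$ preserves small Segal diagrams and levelwise cofinal maps. By cofinality we may therefore assume that $X$ is small and Segal. Let $\lambda$ be a colimit cone and let $e\in I_{b'}$ be elementary. The restriction of $\alpha_\otimes\lambda$ to $I_e$ is $a_\otimes(\lambda|I_{\alpha^{-1}e})$, where $a\colon\alpha^{-1}e\to e$ is active. Now apply Definition~\ref{dfn:dist}.
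\end{proof}

\subsection{Monoidal envelopes}

For a morphism of preoperads $u\colon P\to B$, put $\Env_B(P)=P\times_B\Ar^{\act}(B)$. Evaluation at the target makes this a cocartesian fibration over $B$. Its fiber over $b$ consists of the pairs $(z,a)$ with $a\colon uz\to b$ active. To push $(z,a)$ along $\beta$, factor $\beta a=a'i$ with $i$ inert and $a'$ active, and take $(i_!z,a')$. We write $P_{/b}$ for the restriction of $\Env_B(P)$ to $I_b$.

\begin{rec}[{\cite[\S4.3.2]{HTT}}]\label{rec:ext}
Let $X\to B$ be a functor and $X_0\subset X$ a coreflective full subcategory. If $E\to B$ is a cocartesian fibration, then restriction $\Fun_B(X,E)\to\Fun_B(X_0,E)$ has a fully faithful left adjoint. Its image consists of the functors that carry the counits of $X$ to cocartesian edges.
\end{rec}

\begin{lem}\label{lem:env}
For $E\colon B\to\Cat$, restriction along $z\mapsto(z,\id)$ gives $\Nat(\Env_B(P),E)\simeq\Alg_B(P,E)$.
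\end{lem}

\begin{proof}
The subcategory $P\subset\Env_B(P)$ is coreflective. The counits $(z,\id)\to(z,a)$ and the inert maps of $P$ are cocartesian edges of $\Env_B(P)$. Any cocartesian edge $(z,a)\to(i_!z,a')$, precomposed with a counit, is an inert map of $P$ followed by a counit. So a functor to $E$ preserves all cocartesian edges exactly when it sends counits and inert maps of $P$ to cocartesian edges. Apply Recollection~\ref{rec:ext}.
\end{proof}

\begin{lem}\label{lem:segal}
If $P\to B$ is a morphism of $\cT$-$\infty$-operads, then $\Env_B(P)$ is Segal.
\end{lem}

\begin{proof}
First let $B=\Fp$. The value of the envelope at $[U\to V]$ lies over $(\FF_\cT)_{/U}$, and the Segal map covers the equivalence $(\FF_\cT)_{/U}\simeq\prod_W(\FF_\cT)_{/W}$. By (O1) it is an equivalence on the fiber over each $Z\to U$. By (O2) it is an equivalence on the spaces of maps over each $Z\to Z'$. In both cases the two sides are products of the same factors, indexed by the orbits of $Z$ or of $Z'$. So the Segal map is an equivalence.

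In general, write $\Env$ for the envelope over $\Fp$ and $\bar b$ for the image of $b$. Then
\[
\Env_B(P)(b)\simeq\Env(P)(\bar b)\times_{\Env(B)(\bar b)}\Env(B)(\bar b)_{/(b,\id)},
\]
and this expression commutes with products.
\end{proof}

\section{Parametrized operadic left Kan extensions}\label{sec:kan}

In this section we prove Theorem~\ref{thm:A}(1). The base $B$ is an arbitrary preoperad.

\subsection{An end formula}

The twisted arrow category $\Tw(B)$ has as objects the maps $\alpha\colon b\to b'$. Its morphisms have the form $\alpha\to\beta\alpha\epsilon$.

\begin{prp}\label{prp:end}
For $K,E\colon B\to\Cat$ there is an equivalence, natural in $K$,
\[
\Nat(K,E)\simeq\lim_{(\alpha\colon b\to b')\in\Tw(B)}\Nat_{b'}(\alpha^*K,E).
\]
The component of $F$ at $\alpha$ is $\alpha_\otimes(F|I_b)$. The morphism $\alpha\to\beta\alpha$ acts by $\beta_\otimes$. The morphism $\alpha\to\alpha\epsilon$ acts by restriction along the map $(\alpha\epsilon)^*K\to\alpha^*K$ induced by the active maps $\epsilon^{-1}\alpha^{-1}x\to\alpha^{-1}x$.
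\end{prp}

\begin{proof}
Let $m\colon\Ar(B)\to B$ send a map to the middle term of its factorization. Let $A\to B$ be the cocartesian fibration classified by $z\mapsto\Tw(B_{/z})^{\op}$. Its objects are the composable pairs $b\xrightarrow{\alpha}b'\xrightarrow{\gamma}z$. The source projections $\Tw(B_{/z})^{\op}\to B_{/z}$ give a functor $A\to\Ar(B)$, $(\alpha,\gamma)\mapsto\gamma\alpha$. The projection
\[
A\to\Tw(B)^{\op}\times B,\qquad(\alpha,\gamma)\mapsto(\alpha,z),
\]
is a left fibration with fibers $\Map_B(b',z)$. Left Kan extend the functor $(\alpha,\gamma)\mapsto K(m(\gamma\alpha))$ along it. This gives a diagram $\alpha\mapsto K_\alpha$ from $\Tw(B)^{\op}$ to $\Fun(B,\Cat)$, and the transformation $m\to\ev_1$ gives a map $\colim_\alpha K_\alpha\to K$.

This map is an equivalence. By transitivity of Kan extensions, $\colim_\alpha K_\alpha(z)$ is the colimit of $K\circ m$ over $\Tw(B_{/z})^{\op}$. The source projection to $B_{/z}$ is cofinal, being a cartesian fibration whose fibers have final objects. Finally, $B_{/z}$ has the final object $\id_z$, and $m(\id_z)=z$. Hence $\Nat(K,E)\simeq\lim_\alpha\Nat(K_\alpha,E)$.

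Now fix $\alpha$. Then $K_\alpha$ is the left Kan extension of $\gamma\mapsto K(m(\gamma\alpha))$ along $B_{b'/}\to B$. The inclusion $I_{b'}\subset B_{b'/}$ has a right adjoint $r$, which takes the inert part, and $m(\gamma\alpha)=\alpha^{-1}(r\gamma)$. Precomposition with $r$ is left Kan extension along the inclusion. Therefore
\[
\Nat(K_\alpha,E)\simeq\Nat\bigl((\alpha^*K)\circ r,\ E|B_{b'/}\bigr)\simeq\Nat_{b'}(\alpha^*K,E).
\]
The transformation on $B_{b'/}$ that corresponds to $G\in\Nat_{b'}(\alpha^*K,E)$ has component $E(a)\circ G_i$ at $\gamma=ai$, where $i$ is inert and $a$ is active. So restriction along $\beta$ becomes $\beta_\otimes$. The other two descriptions are read off from $m(\gamma\alpha\epsilon)\to m(\gamma\alpha)\to z$.
\end{proof}

We will combine this with a standard fact about limits of adjunctions.

\begin{lem}\label{lem:limit}
Let $R\colon A\to A'$ be a natural transformation of functors $J\to\Cat$. Suppose that each $R_j$ has a left adjoint and that the transition functors carry units to units. Then $\lim R$ has a left adjoint, and a map is a unit if and only if all its components are.
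\end{lem}

\begin{proof}
The units span full subcategories of the comma categories $A'_j\downarrow R_j$. These form a subdiagram, which projects to $A'$ by an equivalence. So every $x\in\lim A'$ has a map $x\to(\lim R)y$ whose components are units. Mapping spaces in a limit are limits of mapping spaces, so this map is a unit. The converse follows from the uniqueness of units.
\end{proof}

\subsection{Construction of $\cT$-operadic left Kan extensions}

Let $u\colon P\to Q$ be a morphism of preoperads over $B$, and let $E\colon B\to\Cat$ be distributive. A map $\eta\colon F\to u^*G$ in $\Alg_B(P,E)$ determines, for each $y\in Q$, a cone $\eta_y$ on $P_{/y}$. Its value at $(z,a)$ is
\[
a_!F(z)\to a_!G(uz)\to G(y).
\]

\begin{thm}\label{thm:kan}
Suppose that $P_{/y}$ is admissible for every $y\in Q$. Then $u^*\colon\Alg_B(Q,E)\to\Alg_B(P,E)$ has a left adjoint $u_!$. A map $\eta\colon F\to u^*G$ is a unit if and only if every $\eta_y$ is a colimit cone.
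\end{thm}

\begin{proof}
Pulling back $E$, we may assume that $Q=B$. By Lemma~\ref{lem:env} and Proposition~\ref{prp:end}, $u^*$ is the limit over $\Tw(B)$ of the functors $v_\alpha^*$ given by restriction along
\[
v_\alpha\colon\alpha^*\Env_B(P)\to\alpha^*\Env_B(B).
\]

We first identify the comma diagrams of $v_\alpha$. Let $x\in I_{b'}$. An object $y$ of the target at $x$ is an active map $z\to\alpha^{-1}x$. Let $a\colon z\to x$ be its composite with $\alpha^{-1}x\to x$. For $x'\in I_x$, the pushforward of $y$ is the active map $a^{-1}x'\to\alpha^{-1}x'$. Composition with these maps gives
\begin{equation}\label{eq:comma}
a^*(P_{/z})\xrightarrow{\ \simeq\ }v_\alpha/y,
\end{equation}
which is an equivalence because a slice of a slice is a slice. So the comma diagrams are admissible. By Lemma~\ref{lem:norm} and Recollection~\ref{rec:shah}(2), each $v_\alpha^*$ has a left adjoint, and its units $\theta$ are characterized by the cones $\theta_y$.

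Next we check that the two kinds of transition functor preserve a unit $\theta$.
\begin{itemize}
\item Consider $\alpha\to\alpha\epsilon$. An object $z\to\epsilon^{-1}\alpha^{-1}x$ and its image $z\to\alpha^{-1}x$ have the same composite $a\colon z\to x$. By \eqref{eq:comma}, the induced map of their comma diagrams is an equivalence. So every cone of the restriction of $\theta$ is one of the cones of $\theta$.
\item Consider $\alpha\to\beta\alpha$. The cone of $\beta_\otimes\theta$ at an object $y$ over $x$ is $c_\otimes\theta_y$, where $c\colon\beta^{-1}x\to x$ is the active map and $y$ is regarded as an object over $\beta^{-1}x$. It is a colimit cone by Lemma~\ref{lem:norm}.
\end{itemize}

By Lemma~\ref{lem:limit}, $u^*$ has a left adjoint, and $\eta$ is a unit exactly when all cones of all its components are colimit cones. Under \eqref{eq:comma} these are the cones $a_\otimes\eta_z$, for $a\colon z\to x$ active. They include the $\eta_z$, and by Lemma~\ref{lem:norm} they are colimit cones whenever the $\eta_z$ are.
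\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Lemma~\ref{lem:segal}, the diagrams $\cC^\otimes_{/y}$ are small and Segal, so Theorem~\ref{thm:kan} applies. For $x\in\cO_V$ we have $(\cC^\otimes_{/x})^{\el}=\Env_{\cO,\cT}(\cC)_{\underline x}$, which gives the formula.
\end{proof}

\begin{cor}\label{cor:fiber}
Let $u\colon P\to Q$ be the cocartesian fibration classified by a Segal functor $N\colon Q\to\Cat$ with small values. Then $u_!$ exists, and $\eta$ is a unit if and only if each $\eta_y$ restricts to a colimit cone on $N|I_y$. In particular, base change along any morphism of preoperads $Q'\to Q$ preserves units.
\end{cor}

\begin{proof}
The inclusion of fibers $N|I_y\to P_{/y}$ has levelwise left adjoints, given by cocartesian transport. So it is levelwise cofinal.
\end{proof}

\section{Parametrized Day convolution}\label{sec:day}

In this section we deduce Theorems~\ref{thm:B} and~\ref{thm:A}(2) from Theorem~\ref{thm:kan}. Put $B=\cO^\otimes$ and $E=\cE^\otimes$.

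\subsection{$\cO$-promonoidal $\cT$-$\infty$-categories and $\cT$-Day convolution}

A functor $\pi\colon X\to Y$ is \emph{flat} if the following holds for every $2$-simplex of $Y$ and every map in $X$ over its long edge: the category of factorizations of that map over the $2$-simplex is weakly contractible. Cocartesian fibrations are flat. If $\pi$ is flat, then $\pi^*\colon\Cat_{/Y}\to\Cat_{/X}$ has a right adjoint $\pi_*$ \cite[\S\S B.3--B.4]{HA}.

A $\cT$-$\infty$-operad $K$ over $B$ is \emph{$\cO$-promonoidal} if the functor $K^{\act}\to B^{\act}$ on active maps is flat. In \cite{NS} this is imposed over each $V\in\cT$. That is equivalent, because every $2$-simplex of $B^{\act}$ lies over a single $V$ up to equivalence.

For the rest of the paper, $K$ denotes one of the following preoperads over $B$:
\begin{itemize}
\item a small $\cO$-promonoidal $\cT$-$\infty$-operad;
\item the join $\cC\star_\cO\cO$ for a small $\cO$-monoidal $\cC^\otimes$, that is, the cocartesian fibration classified by $b\mapsto\cC^\otimes(b)^{\rhd}$.
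\end{itemize}
In both cases $K^{\act}\to B^{\act}$ is flat.

For an active map $a\colon x_0\to x$ in $B$ and $c\in K$ over $x$, let $K^a_{/c}$ be the diagram of active maps $c_0\to c$ lying over $a$. Formally, it is the levelwise fiber of $K_{/c}\to B_{/x}$ over the pushforwards of $a$. \emph{This diagram is admissible.} If $K$ is an operad, it is small and Segal by Lemma~\ref{lem:segal}. For the join, it agrees with the corresponding diagram for $\cC^\otimes$ unless $c$ is a cone point. In that case the cone points form a section of levelwise final objects.

For any functor $S\to B$, put
\[
K_S=S\times_B\Ar^{\inert}(B)\times_BK,
\]
where $\Ar^{\inert}(B)$ is the full subcategory of inert arrows. Its objects are the triples $(s,i,c)$ in which $i$ is an inert map from the image of $s$ to the image of $c$. Projection to $K$ makes $K_S$ a preoperad over $B$. A map is active if its $K$-component is active. It is inert if its $K$-component is inert and its $S$-component is invertible.

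\begin{dfn}[{\cite[Def.~3.1.6]{NS}}]
The \emph{Day convolution} $D=\Day(K,E)$ is the category over $B$ with
\[
\Fun_B(S,D)\simeq\Alg_B(K_S,E),
\]
naturally in $S\to B$.
\end{dfn}

\begin{lem}\label{lem:flat}
The projection $\pi\colon K_B\to B$ to the first factor is flat. Hence $D$ exists.
\end{lem}

\begin{proof}
Consider the factorizations $w_0\to w_1\to w_2$ of a fixed map over a fixed simplex $b_0\to b_1\to b_2$. Write $w_k=(b_k,\,b_k\to x_k,\,c_k)$. Inert maps of $K_B$ lie in the fibers of $\pi$. So the factorizations in which $w_1\to w_2$ is active form a reflective subcategory, and we may restrict to these.

For them $x_1$ is the middle term of $b_1\to x_2$, and the simplex $x_0\to x_1\to x_2$ is determined by orthogonality. What remains is the category of factorizations of $c_0\to c_2$ over this simplex. It does not change if we push $c_0$ forward along the inert part of $x_0\to x_1$. The simplex then lies in $B^{\act}$, so the category is weakly contractible.

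Now $\Fun_B(S,\pi_*(K_B\times_BE))\simeq\Fun_B(K_S,E)$. Preservation of inert maps is a condition on each object of $S$ separately. So $D$ is a full subcategory of $\pi_*(K_B\times_BE)$.
\end{proof}

\subsection{$\cO$-monoidality of the $\cT$-Day convolution}

\begin{prp}\label{prp:cocart}
The functor $D\to B$ is a cocartesian fibration. An edge over $\alpha\colon b\to b'$, given by $G\in\Alg_B(K_{[1]},E)$, is cocartesian if and only if the following holds. For each $(1,i\colon b'\to x,c)$, the functor $G$ exhibits $G(1,i,c)$ as the colimit of
\[
(c_0\to c)\longmapsto a_!\,G(0,\,b\to\alpha^{-1}x,\,c_0)
\]
over $K^a_{/c}$, where $a\colon\alpha^{-1}x\to x$.
\end{prp}

\begin{proof}
Let $b_0\to\dots\to b_n$ be a simplex of $B$, and consider the inclusion $K_{\{0\}}\to K_{[n]}$. An active map from an object of $K_{\{0\}}$ to $y=(k,b_k\to x,c)$ must lie over the active part $a$ of $b_0\to x$. So $(K_{\{0\}})_{/y}\simeq K^a_{/c}$. This diagram is admissible, and it depends only on the edge $b_0\to b_k$ and on $y$.

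By Theorem~\ref{thm:kan}, evaluation $\Fun_B([n],D)\to D_{b_0}$ has a left adjoint, which commutes with restriction to any face containing $0$. The face $\{0\}$ shows that its units are invertible. So every $d_0\in D_{b_0}$ has an initial extension over the simplex, and the edges $d_0\to d_k$ of this extension are initial as well. For $n=1$ this says that locally cocartesian lifts exist and are characterized as stated.

Let $d_0\to d_1\to d_2$ be an initial extension for $n=2$. The edges $d_0\to d_1$ and $d_0\to d_2$ are locally cocartesian. Any edge $d_1\to d_2'$ over $b_1\to b_2$ gives a second extension $d_0\to d_1\to d_2'$. The space of endomorphisms of $d_0\to d_1$ under $d_0$ is contractible, so maps from the first extension to the second are the same as maps $d_2\to d_2'$ under $d_1$. Hence these form a contractible space, and $d_1\to d_2$ is locally cocartesian. By uniqueness, locally cocartesian edges compose. So $D\to B$ is cocartesian \cite[Prop.~2.4.2.8]{HTT}.
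\end{proof}

If $\alpha$ is inert, then $a=\id$ and $K^a_{/c}$ has the levelwise final object $\id_c$. Since $E$ is Segal, the criterion becomes:
\begin{equation}\label{eq:inert}
\text{$G$ is cocartesian if and only if it inverts all the maps }(0,i\alpha,c)\to(1,i,c).
\end{equation}

\begin{prp}\label{prp:ump}
For preoperads $P$ over $B$, there is a natural equivalence $\Alg_B(P,D)\simeq\Alg_B(P\times_BK,E)$. The functor $D\colon B\to\Cat$ is Segal, and $(D|I_b)^{\el}\simeq\underline{\Fun}_{\cT^{/U}}\bigl((K|I_b)^{\el},(E|I_b)^{\el}\bigr)$.
\end{prp}

\begin{proof}
The functor $\rho\colon K_P\to P\times_BK$, $(y,i,c)\mapsto(i_!y,c)$, is left adjoint over $B$ to the fully faithful functor $(y,c)\mapsto(y,\id,c)$. It preserves inert maps, and every inert map of its target is the image of an inert map. So $\rho^*$ identifies $\Alg_B(P\times_BK,E)$ with the full subcategory of $\Alg_B(K_P,E)$ on the functors that invert the units $(y,i,c)\to(i_!y,\id,c)$.

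By two-out-of-three, these are the functors that invert all the maps $(y,ji,c)\to(i_!y,j,c)$. By \eqref{eq:inert}, they correspond to the functors $P\to D$ that preserve inert maps. This proves the first claim.

Taking for $P$ the unstraightening of a diagram $X$ at $b$ gives $\Nat_b(X,D)\simeq\Nat_b(X\times K,E)$. For $X$ final, this and \eqref{eq:el} show that $D$ is Segal. For general $X$, it is the universal property of the parametrized functor category.
\end{proof}

\begin{prp}\label{prp:dist}
The functor $D$ is distributive.
\end{prp}

\begin{proof}
Let $u\colon P\to Q$ be as in Corollary~\ref{cor:fiber}. Its base change $P\times_BK\to Q\times_BK$ satisfies the same hypothesis. By Proposition~\ref{prp:ump}, the functor $u^*\colon\Alg_B(Q,D)\to\Alg_B(P,D)$ therefore has a left adjoint, and base change in $Q$ preserves its units.

Let $N$ be a small Segal diagram at $b$. First take $Q=I_b$ and $P=N$. A unit is then an initial cone on a given map $G\colon N\to D$, and it remains initial after restriction to any $I_x$. So units are the same as colimit cones, and colimit cones exist.

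Now let $\alpha\colon b\to b'$ be any map, and take $Q=[1]\times_B\Ar^{\inert}(B)$. Its fibers over $[1]$ are $Q_0=I_b$ and $Q_1=I_{b'}$. The inclusion of $Q_0$ has a right adjoint $r$, which restricts to $\alpha^{-1}$ on $Q_1$. Let $u\colon P\to Q$ be classified by the Segal functor $N\circ r$. Then $P_0=N$ and $P_1=\alpha^*N$. The subcategory $P_0\subset P$ is also coreflective, and $u$ preserves counits. Both coreflections preserve inert maps. So the left adjoints of Recollection~\ref{rec:ext} restrict to left adjoints, written $G\mapsto\widehat G$, of the horizontal functors in the commutative square
\[
\begin{array}{ccc}
\Alg_B(Q,D)&\longrightarrow&\Alg_B(Q_0,D)\\[2pt]
{\scriptstyle u^*}\big\downarrow&&\big\downarrow{\scriptstyle u_0^*}\\[2pt]
\Alg_B(P,D)&\longrightarrow&\Alg_B(P_0,D).
\end{array}
\]
Passing to left adjoints gives $u_!\widehat G\simeq\widehat{u_{0!}G}$. Thus both $\widehat G$ and $u^*u_!\widehat G$ carry counits to cocartesian edges. It follows that if the unit $\widehat G\to u^*u_!\widehat G$ restricts to the cone $\lambda$ on $P_0$, then it restricts to $\alpha_\otimes\lambda$ on $P_1$. By base change, both restrictions are colimit cones.
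\end{proof}

Propositions~\ref{prp:cocart}, \ref{prp:ump} and~\ref{prp:dist}, for $K=\cC^\otimes$, prove Theorem~\ref{thm:B}.

\subsection{The relative adjunctions}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The formula for $p_!$ is Corollary~\ref{cor:fiber}. Put $C=\cC^\otimes$ and $K=\cC\star_\cO\cO$. By Proposition~\ref{prp:ump} and the Yoneda lemma, $\Day(B,E)\simeq E$. Restriction along the inclusion $C\to K$, the cone section $\omega\colon B\to K$, and the projection $q\colon K\to B$ defines $\ev_\cC$, $\ev_\cO$, and $\delta$, respectively. These functors preserve inert edges by \eqref{eq:inert}. The adjunction $q\dashv\omega$ over $B$ induces $\ev_\cO\dashv\delta$ over $B$.

To construct $L$, apply Theorem~\ref{thm:kan} to $C_S\to K_S$, for any $S\to B$. If $y$ lies in $C_S$, then $(C_S)_{/y}$ has the levelwise final object $\id_y$. If $y$ is a cone point over $x\in B$, then $C|I_x\to(C_S)_{/y}$ is levelwise cofinal, because $C_S\to B_S$ is a cocartesian fibration. So $(C_S)_{/y}$ is admissible in both cases, with a cofinal diagram that does not depend on $S$. Hence
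\[
\Fun_B(S,\Day(K,E))\to\Fun_B(S,\Day(C,E))
\]
has a left adjoint, and restriction in $S$ preserves its units. Apply this left adjoint to the identity of $S=\Day(C,E)$. We obtain a functor $L$ and a map $\id\to\ev_\cC L$ over $B$ that remains a unit after any restriction. This says that $L\dashv\ev_\cC$ over $B$.

Left adjoints over $B$ preserve cocartesian edges, by the mapping space criterion for such edges. So all four functors preserve inert edges, and the adjunctions pass to $\cO$-algebras. The composite right adjoint is restriction along $p$, so the composite left adjoint is $p_!$.
\end{proof}

\end{document}
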